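\documentclass[12pt]{amsart}
\usepackage{fullpage,url,amssymb}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Adeles}{{\mathbf A}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\kbar}{{\overline{k}}}
\DeclareMathOperator{\Br}{Br}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\usepackage{hyperref}

\begin{document}

\title{The non-squares in a number field are the values of a polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every number field $k$ we construct a quartic polynomial in three variables
that takes all values in $k$ except the nonzero squares,
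and we show that no polynomial of lower degree does so.
It follows that $k^\times - k^{\times 2}$ is the set of values
of a sextic in three variables.
We also prove that every diophantine subset of $k$ containing the non-$m$-th powers
is the set of values of a polynomial,
and that the monic irreducible polynomials of a given degree
can be parametrized by a single polynomial map.
\end{abstract}

\maketitle

\section{Introduction}\label{S:introduction}

In this paper $k$ is always a number field, and $k^{\times m}$ is the group of
$m$-th powers in $k^\times$.
For a place $v$, we write $(\;,\;)_v$ for the Hilbert symbol of the completion $k_v$.
If $v$ is finite, $\OO_v$ is the valuation ring of $k_v$ and $\F_v$ is its residue field.
We call $v$ \defi{odd} if it is finite and does not lie above $2$.

\subsection{Diophantine sets and value sets}

A set $A \subseteq k^n$ is \defi{diophantine} if it has the form
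$\{t \in k^n : g(t,y)=0 \text{ for some } y \in k^r\}$ for a polynomial $g$ over $k$.
Call $A$ a \defi{value set} if $A=F(k^r)$ for some $r$ and some polynomial map
$F \colon k^r \to k^n$.
Every value set is diophantine, since over $k$ several equations can be combined into one.

Poonen \cite{Poonen} proved that $k^\times - k^{\times 2}$ is diophantine.
Other proofs were given by Koenigsmann \cite{Koenigsmann} over $\Q$
and by Eisentr\"ager and Morrison \cite{EM}.
Colliot-Th\'el\`ene and Van Geel \cite{CTVG} extended the result to non-$m$-th powers,
and Dittmann \cite{Dittmann} extended it to polynomials without a root
and to irreducible polynomials (see also \cite{Hu}).
Recently, following OpenAI's work on Hilbert's tenth problem over $\Q$ \cite{OpenAI},
Bhargava and Burungale \cite{BB1,BB2} showed that
{\em every} recursively enumerable subset of $k^n$ is diophantine.
Their proof applies to totally real $k$, and to arbitrary $k$
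given the $abc$ conjecture over $k$, for which they invoke a proof announced by OpenAI.

These results leave open whether the sets in question can be parametrized by polynomials.
That is a much stronger property, even for sets that contain most elements of the field.
For example, $\Q-\Z$ is diophantine \cite{Koenigsmann},
even with three unknowns \cite{Sun}, but it is not a value set.
Indeed, suppose that it equals $F(\Q^r)$ with $F$ defined over $\Z[1/N]$.
Choose a prime $p \nmid N$ and a point $x$ with $F(x)=1/p$.
If $x' \in \Z[1/N]^r$ is close to $x$ at the primes dividing $N$, then $F(x') \in \Z$,
a contradiction.

\subsection{Main result}

\begin{theorem}
\label{T:main}
Let $k$ be a number field.
\begin{enumerate}
\item[(a)] There are quadratic polynomials $P,Q \in k[x]$ without roots in $k$
such that the quartic
\[
   \Phi(x,y,z) = P(x)y^2 + Q(x)z^2
\]
satisfies $\Phi(k^3) = k - k^{\times 2}$.
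\item[(b)] For $k=\Q$ one can take $\Phi = (3-x^2)y^2 + (8-3x^2)z^2$.
\item[(c)] The degree is optimal: neither $k-k^{\times 2}$ nor $k^\times-k^{\times 2}$
is the set of values of a polynomial of degree at most $3$, in any number of variables.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{C:sextic}
For $\Phi$ as in Theorem~\ref{T:main}, the set of values of the sextic
$\Phi(x,1+yz,z)$ on $k^3$ is exactly $k^\times - k^{\times 2}$.
\end{corollary}

\begin{proof}
For each $x \in k$, the binary form $P(x)y^2+Q(x)z^2$ is nondegenerate
and does not represent $1$, so it is anisotropic.
Since $(1+yz,z) \ne (0,0)$, the sextic omits $0$ as well as $k^{\times 2}$.
If $t \in k^\times - k^{\times 2}$, then for some $x$ the conic $P(x)y^2+Q(x)z^2=t$
has a $k$-point, and hence has one with $z \ne 0$.
Such a point has the form $(1+y'z,z)$.
\end{proof}

\subsection{Other value sets}

Putnam \cite{Putnam} observed that a diophantine set of positive integers
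is the set of {\em positive} values of a polynomial:
if the set is defined by $g(t,y)=0$, use $t(1-g(t,y)^2)$ with $t>0$.
The next theorem provides a substitute over $k$ in which no values have to be discarded.

\begin{theorem}
\label{T:putnam}
Let $A_0 \subseteq k^n$ be one of the following:
\begin{enumerate}
\item[(a)] the set of $t$ with $f(t) \in k^\times - k^{\times m}$, where $m \ge 2$
and $f \in k[t_1,\ldots,t_n]$ is a homogeneous polynomial
that is not an $m$-th power over $\kbar$;
\item[(b)] the set of $t$ such that $X^n+t_1X^{n-1}+\cdots+t_n$ is separable
with Galois group $S_n$, where $n \ge 2$.
\end{enumerate}
Then there is a polynomial map $R \colon k^n \times k \to k^n$ such that
$R(t,0)=t$ and $R(t,h) \in A_0$ for all $t \in k^n$ and $h \in k^\times$.
\end{theorem}

A more general statement is Theorem~\ref{T:cones} below.

\begin{corollary}
\label{C:iff}
Let $A_0$ be as in Theorem~\ref{T:putnam}, and let $A_0 \subseteq A \subseteq k^n$.
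Then $A$ is a value set if and only if it is diophantine.
\end{corollary}

\begin{proof}
If $g(t,y)=0$ defines $A$, then the image of $(t,y) \mapsto R(t,g(t,y))$ is $A$.
\end{proof}

\begin{corollary}
\label{C:examples}
For each $m \ge 2$, the set $k^\times - k^{\times m}$ is a value set.
For each $n \ge 2$, so are the sets of monic polynomials of degree $n$ over $k$
that have no root in $k$, that are irreducible, or that have Galois group $S_n$.
\end{corollary}

\begin{proof}
By Corollary~\ref{C:iff} it suffices to know that these four sets are diophantine.
For the first three, see \cite{CTVG} and \cite{Dittmann}.
A polynomial with roots $\alpha_1,\ldots,\alpha_n$ lies in the fourth set if and only if
$\prod_{\sigma \in S_n} \bigl(X - \sum_i u_i \alpha_{\sigma(i)}\bigr)$
is irreducible in $k[X,u_1,\ldots,u_n]$,
and \cite{Dittmann} also covers irreducibility in several variables.
\end{proof}

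\begin{corollary}
\label{C:re}
Suppose that $k$ is totally real.
A subset of $k$ containing $k^\times - k^{\times 2}$ is a value set
if and only if it is recursively enumerable.
Moreover, no algorithm decides whether a polynomial $F \colon k^r \to k$ is surjective.
\end{corollary}

\begin{proof}
By \cite{BB2}, the diophantine sets over $k$ are the recursively enumerable ones,
and solvability of polynomial equations over $k$ is undecidable.
The first assertion now follows from Corollary~\ref{C:iff}.
For the second, take the polynomial $R$ for $A_0=k^\times-k^{\times 2}$.
Then $R(t,g(y))$ is surjective if and only if $g$ has a zero.
\end{proof}

Corollary~\ref{C:re} is the only statement here that depends on \cite{BB2}.

\begin{remark}
We leave three questions open.
The least degree of a polynomial with value set $k^\times-k^{\times 2}$
(as opposed to $k-k^{\times 2}$) is $4$, $5$ or $6$, and we do not know which.
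One variable is not enough for either set, but we cannot exclude two.
Finally, we do not know whether every Hilbert subset of $k^n$ is a value set.
\end{remark}

\subsection{Conic bundles}

For $t \in k^\times$, the equation $\Phi=t$ defines a conic bundle over the $x$-line.
We find points on it by means of the following theorem, in which
$X(\Adeles)^{\Br}$ is the set of adelic points orthogonal to $\Br X$.

\begin{theorem}
\label{T:CT}
Let $X \to \PP^1$ be a smooth projective conic bundle surface over $k$
with at most four degenerate geometric fibers.
Then $X(k)$ is dense in $X(\Adeles)^{\Br}$.
\end{theorem}

This is classical for at most three fibers.
For four it is due to Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{CTSSD},
Salberger \cite{Salberger}, and Colliot-Th\'el\`ene \cite{CT1990};
the introduction of \cite{BMS} has a summary.

\begin{remark}
The starting point for Theorem~\ref{T:main} is Poonen's idea \cite{Poonen}
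of twisting a conic bundle that violates the Hasse principle:
a twist ramified at a good place has no Brauer-Manin obstruction.
In his argument, the twists that fail to have local points
and finitely many further twists are handled by separate diophantine conditions.
To get a single polynomial, we construct a surface with no $k$-point
{\em all} of whose nontrivial twists have $k$-points.
We use a different family of surfaces in order to reach degree $4$.
Over $\Q$, the failure of the Hasse principle in this family
has been studied by Mitankin and Salgado \cite{MS}.
\end{remark}

\subsection{Outline of paper}

Section~\ref{S:conic bundles} introduces a four-parameter family of quartics
and computes the relevant local invariants.
Section~\ref{S:quartic} chooses the parameters and proves Theorem~\ref{T:main}.
Section~\ref{S:cones}, which is independent of these two sections,
deduces Theorem~\ref{T:putnam} from Faltings's theorem.

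\section{Twists of a conic bundle}
\label{S:conic bundles}

Let $a,b,c,\rho \in k^\times$, with $\rho \ne 1$ and with neither $a$ nor $\rho a$ a square.
Define
\[
   \lambda := \frac{c}{(\rho-1)ab}, \qquad
   P := \lambda(x^2-a), \qquad
   Q := c - bP = -\lambda b(x^2-\rho a),
\]
so that
\[
   \Phi := P(x)y^2+Q(x)z^2 = cz^2 + \lambda(x^2-a)(y^2-bz^2).
\]
We write $r \sim s$ if $r/s$ is a nonzero square in the field under discussion,
and $\langle r \rangle$ for the group generated by $r$ and the nonzero squares.

For a place $v$ and $t \in k_v^\times$, let
\[
   I_v(t) := \bigl\{\, (ct,\,x^2-a)_v \;:\;
   x,y,z \in k_v,\ P(x)Q(x) \ne 0,\ \Phi(x,y,z) \sim t \,\bigr\}
   \subseteq \{\pm 1\}.
\]
An element $x \in k_v$ with $P(x)Q(x) \ne 0$ contributes to $I_v(t)$
if and only if $(tP(x),tQ(x))_v=1$.
In particular, it contributes for every $t$ if $-P(x)Q(x) \sim 1$.
If $\Phi(x,y,z)=tw^2$, then $(tw)^2-ctz^2 = t\lambda(x^2-a)(y^2-bz^2)$.
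Provided that the right side is nonzero, this gives
\begin{equation}
\label{E:switch}
   (ct,\,x^2-a)_v = \bigl(ct,\,t\lambda(y^2-bz^2)\bigr)_v .
\end{equation}

\begin{lemma}
\label{L:criterion}
Let $t \in k^\times$ be such that $I_v(t) \ne \emptyset$ for all $v$.
Suppose that $I_v(t)=\{\pm1\}$ for some $v$,
or that $ct$ is one of $1$, $a$, $b$, $\rho ab$ modulo $k^{\times 2}$.
Then $t \in \Phi(k^3)$.
\end{lemma}

\begin{proof}
Let $X \to \PP^1$ be the smooth projective conic bundle $P(x)y^2+Q(x)z^2=tw^2$.
Its degenerate fibers lie over the four distinct roots of $PQ$,
and it contains the affine surface $\Phi=t$ as an open subset.
Let $\calC := (tP,tQ) \in \Br k(x)$ be the class of the generic fiber.
The group $\Br X$ consists of the pullbacks of those classes in $\Br k(x)$
whose residue at each closed point of $\PP^1$ is either trivial or equal to that of $\calC$,
and $\calC$ itself pulls back to $0$; see \cite[\S11.3]{CTSk}.

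The residues of $\calC$ are the square class of $ct$ in $k(\sqrt{a})$ at $P=0$
and the square class of $bct$ in $k(\sqrt{\rho a})$ at $Q=0$; the others are trivial.
The class $\calA := (ct,x^2-a)$ has the same residue as $\calC$ at $P=0$
and is unramified elsewhere.
Since $\Br \PP^1 = \Br k$, it follows that $\Br X$ is generated by $\calA$ and the constants.
If $ct$ is one of $1,a,b,\rho ab$ modulo squares, then one of the two residues is trivial,
so $\calA$ or $\calA-\calC$ is constant, and $\Br X$ consists of constants.

Under either hypothesis, we can therefore choose local points on $\Phi=t$
forming an element of $X(\Adeles)^{\Br}$.
By Theorem~\ref{T:CT}, there is a point of $X(k)$ close enough to it at one place
to lie on $\Phi=t$.
\end{proof}

Call $v$ \defi{good} if it is odd and $a,b,c,\rho,\rho-1$ are units at $v$.
In the next two lemmas, square classes are taken in $k_v$.

\begin{lemma}
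\label{L:upper}
\hfill
\begin{enumerate}
\item[(a)] If $c \in \langle a \rangle$, or if $v$ is good, then $I_v(1) \subseteq \{1\}$.
\item[(b)] If $c \in \langle b \rangle$, then $I_v(1) \subseteq \{(c,\lambda)_v\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first case follows from $(a,x^2-a)_v=1$.
Suppose that $v$ is good and that $x$ contributes to $I_v(1)$.
If $v(x^2-a)$ is even, then $(c,x^2-a)_v=1$.
If it is odd, then it is positive, so $Q(x) \sim c$, and
$(c,x^2-a)_v = (Q(x),P(x))_v = 1$.

(b) After a small change of $(y,z)$ we have $y^2-bz^2 \ne 0$.
Apply \eqref{E:switch} and $(b,y^2-bz^2)_v=1$.
\end{proof}

\begin{lemma}
\label{L:lower}
Let $t \in k_v^\times$.
\begin{enumerate}
\item[(a)] If $a \sim 1$ or $b \sim 1$, then $I_v(t) \ne \emptyset$.
\item[(b)] If $v$ is good, then $I_v(t) \ne \emptyset$.
If also $v(t)$ is odd, then $I_v(t)=\{\pm1\}$.
\item[(c)] Suppose that $v$ is odd, $a$ and $c$ are units, $b \sim 1$, and $v(\rho-1)>0$.
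Then $I_v(t)=\{\pm1\}$ whenever $v(t)$ is odd.
If moreover $a \sim c \sim 1$ and $v(\rho-1) \ge 2$,
then $I_v(t)=\{\pm1\}$ whenever $t \not\sim 1$.
\item[(d)] Suppose that $v$ is odd, $-1 \sim 1$, $a \not\sim b$, and $v(\rho) \le -3$.
Then $I_v(t) \ne \emptyset$.
If moreover $ct \notin \langle a \rangle \cup \langle b \rangle$ and $(ct,\rho ab)_v=-1$,
then $I_v(t)=\{\pm1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $a \sim 1$, then $P$ takes values in every square class near its root $\sqrt{a}$;
use $(y,z)=(1,0)$.
If $b \sim 1$, choose $y,z$ with $\lambda(y^2-bz^2)=t$, and take $x$ large.

(b) For $\epsilon \in \OO_v^\times$, the equations
\[
   x_1^2 - ax_0^2 = \epsilon x_2^2, \qquad x_1^2 - \rho a x_0^2 = \epsilon b x_3^2
\]
define a smooth curve of genus $1$ in $\PP^3$ over $\OO_v$.
Its reduction has an $\F_v$-point, so the curve has infinitely many $k_v$-points.
Choose one with $x_0x_2x_3 \ne 0$, and let $x=x_1/x_0$.
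Then $x^2-a \sim \epsilon$ and $-P(x)Q(x) \sim 1$.
Thus $I_v(t)$ contains $(ct,\epsilon)_v$ for every unit $\epsilon$.

(c) If $v(x^2-a)<v(\rho-1)$, then $x^2-\rho a \sim x^2-a$, so $-P(x)Q(x) \sim 1$
and $x$ contributes to $I_v(t)$.
Taking $v(x)<0$ shows that $1 \in I_v(t)$.
The set of squares in $\F_v$, including $0$, has cardinality prime to the characteristic,
so it is not stable under translation by $-a$.
Hence $x^2-a$ is a non-square unit for some $x$,
and this gives $-1 \in I_v(t)$ if $v(t)$ is odd.
Under the additional hypotheses we may also use an $x$ with $v(x^2-a)=1$,
which gives $-1 \in I_v(t)$ if $t$ is a non-square of even valuation.

(d) Suppose first that $ct \notin \langle a \rangle$.
Up to squares, the nonzero values of $x^2-a$ are all the $r$ with $(a,r)_v=1$,
so $(ct,x^2-a)_v$ takes both signs.
It already does so on those $x$ with $v(x^2) \ge v(a)-2$,
because $x^2-a \sim 1$ whenever $v(x^2)<v(a)$.
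For such $x$, the hypothesis $v(\rho) \le -3$ gives
\[
   Q(x) = c\left(1 - \frac{x^2-a}{(\rho-1)a}\right) \sim c .
\]
Choose such an $x$ with $(ct,x^2-a)_v=(ct,t\lambda)_v$.
Then $(tQ(x),tP(x))_v=1$, so $(ct,t\lambda)_v \in I_v(t)$.
Since $\lambda \sim c\rho ab$ and $-1 \sim 1$, this symbol equals $(ct,\rho ab)_v$.

Suppose next that $ct \notin \langle b \rangle$.
In the same way, we find $y$ with $y^2 \ne b$ such that $(ct,t\lambda(y^2-b))_v=1$
and $c' := c-\lambda a(y^2-b) \sim c$.
The conic
\[
   tw^2 = c' + \lambda(y^2-b)x^2
\]
in the variables $w,x$ then has infinitely many $k_v$-points.
Choose one with $wP(x)Q(x) \ne 0$.
The right side is $\Phi(x,y,1)$, so \eqref{E:switch} shows that $1 \in I_v(t)$.

If neither case applies, then $ct \sim 1$ because $a \not\sim b$.
Then $\Phi(0,0,1)=Q(0) \sim t$, so $I_v(t)$ is again nonempty.
\end{proof}

\section{The set of non-squares is a value set}
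\label{S:quartic}

We use Dirichlet's theorem in the following form.
Let $\Sigma$ be a finite set of places containing the archimedean ones,
and let $\xi_v \in k_v^\times$ for $v \in \Sigma$.
Then there are a place $w \notin \Sigma$ and an element $\xi \in k^\times$ such that
$\xi$ is as close as desired to $\xi_v$ at each finite $v \in \Sigma$,
has the sign of $\xi_v$ at each real $v$,
satisfies $w(\xi)=1$, and is a unit outside $\Sigma \cup \{w\}$.
(Apply weak approximation, and then replace the part of the divisor outside $\Sigma$
by a prime in the same ray class.)
We call $w$ the \defi{extra place} of $\xi$.

\begin{proof}[Proof of Theorem~\ref{T:main}(a)]
{\em Step 1: choice of parameters.}
Fix a set $V=\{v_1,\ldots,v_4,v_1',\ldots,v_4'\}$ of eight odd places
at which $-1$ is a square.
At each of them let $u$ be a non-square unit and $\pi$ a uniformizer.
We will arrange that $a$, $b$, $c$ and $\mu := \rho ab$ have the following square classes.
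\[
\begin{array}{c|cccc}
     & a   & b   & c & \mu \\ \hline
 v_1 & \pi & u   & u & \pi \\
 v_2 & u   & \pi & u & \pi \\
 v_3 & u   & 1   & 1 & \pi \\
 v_4 & \pi & u   & 1 & \pi
\end{array}
\qquad\qquad
\begin{array}{c|cccc}
      & a   & b   & c & \mu \\ \hline
 v_1' & \pi & u   & u & 1 \\
 v_2' & u   & \pi & u & 1 \\
 v_3' & u   & 1   & 1 & 1 \\
 v_4' & \pi & u   & 1 & 1
\end{array}
\]
The tables also prescribe the square class of $\rho$ at each $v \in V$.

Choose $c \in k^\times$ with the prescribed classes.
Let $S_0$ consist of $V$, the archimedean places, the places above $2$,
and the places at which $c$ is not a unit.
Let $U \subset k^\times/k^{\times 2}$ be the finite group of classes
having even valuation outside $S_0$.
By the Chebotarev density theorem, there is a finite set of places $S_1$, disjoint from $S_0$,
such that $c$ is a square at every place of $S_1$,
while each element of $U$ other than $1$ and $c$ is a non-square at some place of $S_1$.
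Now apply Dirichlet's theorem three times.
\begin{itemize}
\item With $\Sigma=S_0 \cup S_1$, choose $\rho$ having the prescribed class and
$v(\rho) \le -3$ at each $v \in V$, and with $v(\rho-1) \ge 2$ at each $v \in S_1$.
Let $w_1$ be its extra place.
Put $S_2 := \{v \notin S_0 : v(\rho-1)>0\} \supseteq S_1$
and $S := S_0 \cup S_2 \cup \{w_1\}$.
\item With $\Sigma=S$, choose $a$ having the prescribed classes on $V$,
such that $a/c$ is a square at all places of $S-V$ and a unit at the finite ones.
Let $w_2$ be its extra place.
\item With $\Sigma=S \cup \{w_2\}$, choose $b$ having the prescribed classes on $V$,
such that $b$ is a square at all places of $(S-V) \cup \{w_2\}$ and a unit at the finite ones.
Let $w_3$ be its extra place.
\end{itemize}
Both $a$ and $\rho a$ have valuation $1$ at $w_2$,
so Section~\ref{S:conic bundles} applies, and $P$ and $Q$ have no roots in $k$.
All places outside $S \cup \{w_2,w_3\}$ are good.

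Apply the product formula to the symbol $(ac,c)$.
The factors at $v_i$ and $v_i'$ cancel,
and the remaining factors are trivial except possibly at $w_2$.
Hence $c$ is a square at $w_2$.
The same argument for $(b,c)$ and $(b,a)$ shows that $c$ and $a$ are squares at $w_3$.

\smallskip
{\em Step 2: nonzero squares are not values.}
We have $c \sim a$ at $v_2$, $v_2'$ and on $S-V$.
We have $c \sim 1$ at $v_3,v_3',v_4,v_4',w_2,w_3$.
By Lemma~\ref{L:upper}(a), $I_v(1) \subseteq \{1\}$ for all $v \ne v_1,v_1'$.
At $v_1$ and $v_1'$ we have $c \sim b \sim u$ and $\lambda \sim c\mu$,
so Lemma~\ref{L:upper}(b) gives $I_{v_1}(1) \subseteq \{-1\}$ and $I_{v_1'}(1) \subseteq \{1\}$.
If $\Phi(x,y,z) \in k^{\times 2}$ with $x,y,z \in k$,
it follows that $\prod_v (c,x^2-a)_v=-1$, which is impossible.

\smallskip
{\em Step 3: everything else is a value.}
Clearly $0$ is a value. Let $t \in k^\times - k^{\times 2}$.
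Every $I_v(t)$ is nonempty by Lemma~\ref{L:lower}:
use (d) on $V$, use (a) on $(S-V) \cup \{w_2,w_3\}$, and use (b) elsewhere.
By Lemma~\ref{L:criterion} we may assume that no $I_v(t)$ equals $\{\pm1\}$.

Parts (b) and (c) of Lemma~\ref{L:lower} then show that $v(t)$ is even
outside $S_0 \cup \{w_1,w_2,w_3\}$, and that $t$ is a square at every place of $S_1$.
The elements $\rho$, $a$, $b$ are also squares on $S_1$,
and each is a unit outside $S_0$ except at its own extra place.
Multiplying $t$ by some of them therefore yields a class in $U$ that is a square on $S_1$,
and this class must be $1$ or $c$.
Thus, modulo $k^{\times 2}$, the element $ct$ is the product of a subset of $\{a,b,c,\mu\}$.

Each of the eleven products with at least two factors has class $u\pi$ at one of the $v_i$:
\[
\begin{array}{c|c|c|c}
 v_1 & v_2 & v_3 & v_4 \\ \hline
 ab,\ ac,\ b\mu,\ c\mu & bc,\ a\mu & ab\mu,\ ac\mu,\ abc\mu & abc,\ bc\mu
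\end{array}
\]
If $ct \sim u\pi$ at $v_i$, then $ct \notin \langle a \rangle \cup \langle b \rangle$ there
and $(ct,\mu)_{v_i}=(u\pi,\pi)_{v_i}=-1$.
Lemma~\ref{L:lower}(d) would then give $I_{v_i}(t)=\{\pm1\}$, contrary to our assumption.
So $ct$ is one of $1,a,b,c,\mu$ modulo squares.
It is not $c$, since $t$ is not a square.
Lemma~\ref{L:criterion} now shows that $t \in \Phi(k^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(b)]
Suppose that $\Phi(x,y,z) \in \Q^{\times 2}$, with $x=m/n$ in lowest terms.
Put $r=3n^2-m^2$ and $s=8n^2-3m^2=3r-n^2$, so that $(r,s)_v=1$ for all $v$.
The real place gives $r>0$.
If an odd prime $p$ divides $r$ to an odd power,
then $s \equiv -n^2$ is a nonzero square modulo $p$, so $p \equiv 1 \pmod 4$.
Hence $r \not\equiv 3 \pmod 4$, which forces both $m$ and $n$ to be odd.
But then $r \equiv 2$ and $s \equiv 5 \pmod 8$, so $(r,s)_2=-1$, a contradiction.

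In the other direction, we have
\begin{gather*}
 \Phi(2,1,0)=-1, \quad \Phi(1,1,0)=2, \quad \Phi(2,2,1)=-2\cdot 2^2, \quad \Phi(0,1,0)=3, \\
 \Phi(\tfrac73,0,3)=-3\cdot 5^2, \quad \Phi(\tfrac79,27,18)=6\cdot 25^2, \quad \Phi(3,1,0)=-6 .
\end{gather*}
So $\Phi$ takes every non-square value $t$ that has even valuation at all primes $p \ge 5$.
Together with $\Phi(4,2,1)=-92 \in \Q_2^{\times 2}$,
these seven values meet every square class of $\R$, of $\Q_2$ and of $\Q_3$.
Now $\Phi$ is the quartic of Section~\ref{S:conic bundles} with
$(a,b,c,\rho)=(3,-3,-1,8/9)$, for which every prime $p \ge 5$ is good.
The remaining $t$ are therefore values by Lemmas \ref{L:lower}(b) and~\ref{L:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(c)]
Suppose that $F \in k[x_1,\ldots,x_r]$ has degree at most $3$,
takes every value in $k^\times-k^{\times 2}$, and takes no value in $k^{\times 2}$.
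Choose such an $F$ with $r$ minimal.
A polynomial in one variable is either surjective or has a thin set of values,
and by Hilbert's irreducibility theorem $k^\times-k^{\times 2}$ is not thin.
So $r \ge 2$.

Suppose that $\deg F \le 2$.
Since $F$ is not surjective and $r$ is minimal, after a translation we have $F=q+e$
with $q$ a nondegenerate quadratic form and $e \in k$.
The values of $F$ are dense in every $k_v$,
so the quadric $w^2=q+ex_0^2$ (with $x_0$ omitted if $e=0$) has points everywhere locally.
It is smooth of positive dimension,
so by the Hasse-Minkowski theorem its $k$-points are Zariski dense.
Thus $F$ takes a value in $k^{\times 2}$, a contradiction.

Suppose that $\deg F=3$, and let $\tilde{F}(x_0,\ldots,x_r)$ be the homogenization of $F$.
The form $G=x_0w^2-\tilde{F}$ defines a geometrically integral cubic hypersurface
of dimension $r \ge 2$, with a smooth $k$-point at $x_0=\cdots=x_r=0$.
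It is not a cone.
Indeed, the coefficients of $w^2$ and $x_0w$ show that
a linear relation among the partial derivatives of $G$
involves neither $\partial G/\partial x_0$ nor $\partial G/\partial w$.
It would thus be a relation among the partial derivatives of $F$,
contradicting the minimality of $r$.
By \cite[Theorem~1.2]{Kollar}, a cubic hypersurface with these properties is $k$-unirational.
So it has a $k$-point with $x_0w \ne 0$, and again $F$ takes a value in $k^{\times 2}$.
\end{proof}

\section{Polynomial maps avoiding a cone}
\label{S:cones}

Fix positive integers $d_1,\ldots,d_n$.
For $\beta \in k$ and $t \in k^n$, write $\beta * t := (\beta^{d_1}t_1,\ldots,\beta^{d_n}t_n)$.
A set $T \subseteq k^n$ is a \defi{cone} if $\beta * T = T$ for all $\beta \in k^\times$.
Call $T$ \defi{avoidable} if there are a finite extension $L$ of $k$,
a tuple of polynomials $\gamma \in L[s]^n$, a prime $\ell$, and an integer $N \ge 1$
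such that the following holds for all but finitely many finite places $v$ of $L$:
\begin{enumerate}
\item[$(*)$] if $\varpi \in L^\times$ and $v(\varpi)$ is positive and prime to $\ell$,
then no $t \in T$ satisfies $t \equiv \gamma(\varpi) \pmod{\varpi^N \OO_v}$.
\end{enumerate}
For example, the set of squares in $k$ is a cone for $d_1=2$,
and it is avoidable with $L=k$, $\gamma=s$ and $\ell=N=2$.

\begin{theorem}
\label{T:cones}
Let $T_1,\ldots,T_r \subseteq k^n$ be avoidable cones, for the same weights $d_i$,
and let $T$ be their union.
Then there is a polynomial map $R \colon k^n \times k \to k^n$ such that
$R(t,0)=t$ and $R(t,h) \notin T$ for all $t \in k^n$ and $h \in k^\times$.
\end{theorem}

The places at which we apply $(*)$ come from a standard consequence of Faltings's theorem.

\begin{lemma}
\label{L:Faltings}
Let $L$ be a number field, $\ell$ a prime, $\Theta \subset L$ a set of $3\ell$ elements,
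and $\Sigma$ a finite set of places of $L$ containing the archimedean ones.
For all but finitely many $h \in L-\Theta$, there exist $\theta \in \Theta$ and $v \notin \Sigma$
such that $v(h-\theta)$ is positive and prime to $\ell$.
\end{lemma}

\begin{proof}
We may enlarge $\Sigma$ so that the elements of $\Theta$ are integral outside $\Sigma$.
Let $g(X) := \prod_{\theta \in \Theta}(X-\theta)$.
If the conclusion fails for $h$, then $\ell$ divides $v(g(h))$ for all $v \notin \Sigma$;
when $v(h)<0$, this is because $\ell$ divides $\deg g$.
So $g(h)$ lies in one of finitely many cosets $\delta L^{\times \ell}$.
Each curve $\delta Y^\ell=g(X)$ has genus $(\ell-1)(3\ell-2)/2 \ge 2$,
and hence has only finitely many $L$-points \cite{Faltings}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cones}]
Let $L_j,\gamma_j,\ell_j$ be the data for $T_j$.
Increasing $N$ preserves $(*)$, so we may use the same $N$ for all $j$.
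Choose sets $\Theta_j \subset L_j^\times$, each consisting of $3\ell_j$ primitive elements
for $L_j/k$, such that the $\sum_j 3\ell_j$ minimal polynomials over $k$ are distinct.
Let $q \in k[h]$ be their product, scaled so that $q(0)=1$.

If $\theta \in \Theta_j$ has minimal polynomial $m_\theta$,
then $h \mapsto \theta+s$ defines a map $k[h]/(m_\theta^N) \to L_j[s]/(s^N)$.
It is injective, and hence bijective by a dimension count.
So the Chinese remainder theorem provides $\Gamma \in k[h]^n$ with
\[
   \Gamma(\theta+s) \equiv \gamma_j(s) \pmod{s^N}
   \qquad \text{for all $j$ and all $\theta \in \Theta_j$.}
\]
Let $D := (\ell_1 \cdots \ell_r)^n$, and define
\[
   B(t,h) := h \Bigl( 1 + \sum_{i=1}^n q(h)^i \, t_i^D \Bigr), \qquad
   R_0(t,h) := B(t,h) * \Gamma(h) + q(h)^{N+n}\, t .
\]
Then $R_0(t,0)=t$.

For each $j$, choose a finite set $\Sigma_j$ of places of $L_j$,
containing the archimedean ones,
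such that the following hold for all $v \notin \Sigma_j$ and $\theta \in \Theta_j$:
\begin{itemize}
\item condition $(*)$ holds for $T_j$;
\item $\theta$ and $q'(\theta)$ are units at $v$;
\item $q(\theta+s)/s$ and $(\Gamma(\theta+s)-\gamma_j(s))/s^N$ have coefficients in $\OO_v$.
\end{itemize}
By Lemma~\ref{L:Faltings}, there is a finite set $E \subset k$ such that
for every $h \in k-E$ and every $j$,
there exist $\theta \in \Theta_j$ and $v \notin \Sigma_j$ for which
$\varpi := h-\theta$ is nonzero and $e := v(\varpi)$ is positive and prime to $\ell_j$.

We claim that $R_0(t,h) \notin T_j$ for all $t \in k^n$, all $h \in k-E$ and all $j$.
With $v$, $\varpi$, $e$ as above, we have
\[
   v(h)=0, \qquad v(q(h))=e, \qquad \Gamma(h) \equiv \gamma_j(\varpi) \pmod{\varpi^N \OO_v}.
\]
Put $t_0:=1$.
For $0 \le i \le n$, the term $q(h)^i t_i^D$, if nonzero,
has valuation congruent to $ie$ modulo $\ell_j^n$.
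These residues are distinct, because $\ell_j \nmid e$ and $n<\ell_j^n$.
Hence $\beta := B(t,h)$ is nonzero, and
\[
   v(\beta) = \min_{0 \le i \le n} \bigl( ie + D\,v(t_i) \bigr) \le 0 .
\]
It follows that $v(\beta) \le ne+v(t_i)$ for each $i$:
this is clear if $v(t_i) \ge 0$, and otherwise we use $D\,v(t_i) \le v(t_i)$.
So $v(\beta^{-d_i}t_i) \ge v(t_i)-v(\beta) \ge -ne$ for $1 \le i \le n$, and
\[
   \beta^{-1} * R_0(t,h) = \Gamma(h) + q(h)^{N+n}\,(\beta^{-1} * t)
   \equiv \gamma_j(\varpi) \pmod{\varpi^N \OO_v}.
\]
By $(*)$, this point is not in $T_j$.
Since $T_j$ is a cone, the claim follows.

Finally, $k^\times/k^{\times 2}$ is infinite,
so some coset $\eta k^{\times 2}$ is disjoint from $E$.
Take $R(t,h) := R_0(t,\eta h^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:putnam}]
By Theorem~\ref{T:cones}, it suffices to cover $k^n-A_0$ by finitely many avoidable cones.

(a) The set $T := k^n-A_0$ is a cone for the weights $d_i=m$.
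Some irreducible factor of $f$ over $\kbar$ has a multiplicity $\nu$ not divisible by $m$.
Let $\ell$ be a prime that divides $m$ to a higher power than it divides $\nu$.
Over a finite extension $L$ of $k$, choose a parametrized line $\gamma(s)$
crossing the zero locus of this factor transversally at a general point $\gamma(0)$.
Then $f(\gamma(s))$ vanishes to order exactly $\nu$ at $s=0$.
Let $N := \nu+1$.
For all but finitely many $v$, if $v(\varpi)>0$
and $t \equiv \gamma(\varpi) \pmod{\varpi^N \OO_v}$, then $v(f(t))=\nu\, v(\varpi)$.
This is not divisible by $m$ when $\ell \nmid v(\varpi)$.
So $T$ is avoidable.

(b) Write $f_t := X^n+t_1X^{n-1}+\cdots+t_n$, and use the weights $d_i=i$,
so that $\beta \in k^\times$ acts by multiplying the roots by $\beta$.
Consider a partition $n=n_1+\cdots+n_r$ whose parts are powers of a single prime $\ell \le n$,
parts equal to $1$ being allowed.
Let $T$ be the cone of those $t$ for which $f_t$ is inseparable
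or has no element of this cycle type in its Galois group.

We show that $T$ is avoidable, with $L=k$, with $N=2$, and with $\gamma$ defined by
\[
   f_{\gamma(s)} = \prod_{i=1}^r \bigl( (X-i)^{n_i} - s \bigr).
\]
Let $v \nmid n!$, let $v(\varpi)$ be positive and prime to $\ell$,
and let $t \equiv \gamma(\varpi) \pmod{\varpi^2 \OO_v}$.
By Hensel's lemma, $f_t$ is a product of pairwise coprime monic polynomials $g_i \in \OO_v[X]$
with $g_i \equiv (X-i)^{n_i}-\varpi \pmod{\varpi^2}$.
Each root $\alpha$ of $g_i$ satisfies $v(\alpha-i)=v(\varpi)/n_i$,
and this fraction is in lowest terms.
So $g_i$ is irreducible over the maximal unramified extension of $k_v$,
and it is tamely ramified because $v \nmid n_i$.
Thus $f_t$ is separable, and a generator of tame inertia permutes its roots
with cycle type $(n_1,\ldots,n_r)$.
Hence $t \notin T$.

If $t$ lies in none of these finitely many cones, then $f_t$ is separable
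and its Galois group $G \subseteq S_n$ contains elements of all these cycle types.
For each prime power dividing $n$, some element of $G$ has all its cycles of that length,
so every orbit of $G$ has size divisible by $n$.
Thus $G$ is transitive.
By Bertrand's postulate, $G$ contains a $p$-cycle for some prime $p>n/2$, so $G$ is primitive.
Since $G$ also contains a transposition, $G=S_n$.
\end{proof}

\begin{thebibliography}{CTSSD87}

\bibitem[BB26a]{BB1}
M.~Bhargava and A.~Burungale,
\emph{A Diophantine definition of $\Z$ in $\Q$},
preprint, 2026, arXiv:2611.16130.

\bibitem[BB26b]{BB2}
M.~Bhargava and A.~Burungale,
\emph{Hilbert's tenth problem over number fields}
(also circulated as \emph{Hilbert's tenth problem over totally real number fields}),
preprint, 2026, arXiv:2612.08971.

\bibitem[BMS14]{BMS}
T.~D. Browning, L.~Matthiesen, and A.~N. Skorobogatov,
\emph{Rational points on pencils of conics and quadrics with many degenerate fibres},
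Ann. of Math. (2) \textbf{180} (2014), 381--402.

\bibitem[CT90]{CT1990}
J.-L. Colliot-Th\'el\`ene,
\emph{Surfaces rationnelles fibr\'ees en coniques de degr\'e $4$},
S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989,
Progr. Math., vol.~91, Birkh\"auser, 1990, 43--55.

\bibitem[CTSSD87]{CTSSD}
J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, and P.~Swinnerton-Dyer,
\emph{Intersections of two quadrics and Ch\^atelet surfaces. I, II},
J. Reine Angew. Math. \textbf{373} (1987), 37--107, and \textbf{374} (1987), 72--168.

\bibitem[CTS21]{CTSk}
J.-L. Colliot-Th\'el\`ene and A.~N. Skorobogatov,
\emph{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem[CTVG15]{CTVG}
J.-L. Colliot-Th\'el\`ene and J.~Van Geel,
\emph{Le compl\'ementaire des puissances $n$-i\`emes dans un corps de nombres
est un ensemble diophantien},
Compos. Math. \textbf{151} (2015), 1965--1980.

\bibitem[Dit18]{Dittmann}
P.~Dittmann,
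\emph{Irreducibility of polynomials over global fields is diophantine},
Compos. Math. \textbf{154} (2018), 761--772.

\bibitem[EM18]{EM}
K.~Eisentr\"ager and T.~Morrison,
\emph{Universally and existentially definable subsets of global fields},
Math. Res. Lett. \textbf{25} (2018), 1173--1204.

\bibitem[Fal83]{Faltings}
G.~Faltings,
\emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern},
Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[Hu26]{Hu}
G.~Hu,
\emph{Diophantine definitions of nonsplitting for central simple algebras over global fields},
preprint, 2026, arXiv:2611.10924.

\bibitem[Koe16]{Koenigsmann}
J.~Koenigsmann,
\emph{Defining $\Z$ in $\Q$},
Ann. of Math. (2) \textbf{183} (2016), 73--93.

\bibitem[Kol02]{Kollar}
J.~Koll\'ar,
\emph{Unirationality of cubic hypersurfaces},
J. Inst. Math. Jussieu \textbf{1} (2002), 467--476.

\bibitem[MS22]{MS}
V.~Mitankin and C.~Salgado,
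\emph{Rational points on del Pezzo surfaces of degree four},
Int. J. Number Theory \textbf{18} (2022).

\bibitem[Ope26]{OpenAI}
OpenAI,
\emph{Hilbert's tenth problem over the rational numbers},
preprint, 2026, \url{github.com/openai/math}.

\bibitem[Poo09]{Poonen}
B.~Poonen,
\emph{The set of nonsquares in a number field is diophantine},
Math. Res. Lett. \textbf{16} (2009), 165--170; arXiv:0712.1785.

\bibitem[Put60]{Putnam}
H.~Putnam,
\emph{An unsolvable problem in number theory},
J. Symbolic Logic \textbf{25} (1960), 220--232.

\bibitem[Sal86]{Salberger}
P.~Salberger,
\emph{Sur l'arithm\'etique de certaines surfaces de del Pezzo},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{303} (1986), 273--276.

\bibitem[Sun26]{Sun}
Z.-W. Sun,
\emph{Diophantine representations over global fields with three unknowns},
preprint, 2026, arXiv:2612.28072.

\end{thebibliography}

\end{document}
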